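\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{W_{1+\infty}}
\newcommand{\GrMB}{Gr_{MB}}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{\bf Bessel modules over $W_{1+\infty}$ and monomial Darboux
transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
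\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of a theorem of Bakalov, Horozov and Yakimov
\cite{BHY}, which links the bispectral problem of Duistermaat and Gr\"unbaum
\cite{DG} to the Lie algebra $\W$. We first recall what the theorem says.

A Bessel operator $L_\beta$, $\beta\in\C^N$, has a tau-function $\tau_\beta$,
which generates a highest weight module $\M_\beta$ over a subalgebra $\W(N)$ of
$\W$ \cite{BHY1}. It also gives rise to a family of solutions of the bispectral
problem, the \emph{monomial Darboux transformations} \cite{BHY3}. By
\cite[Theorem 2.1]{BHY}, the tau-functions lying in the modules $\M_\beta$ are
exactly those of the monomial Darboux transformations. Horozov and Milanov
\cite{HM} quote this result in their characterization of Fuchsian bispectral
operators. We know of no proof other than the original one.

In one direction, that proof uses a normal form for the elements of $\M_\beta$,
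the bosonic formulae for the fields of $\W$, and the action of the adjoint
involution on the modules. In the other, it expands the wave function and the
tau-function into minors, compares the terms by factorizing Bessel operators,
introduces two deformation parameters, and reaches kernels with logarithms by a
limit.

We replace these steps by one observation (Proposition \ref{p:j}). If a Darboux
transformation is given by an operator $P$ of order $n$, its tau-function is
the image of $\Lambda^n\Ker P$ under a fixed injective linear map, and this map
turns the operators $x\partial_x$, $x^N$, $L_\beta$ and their products into
elements of $\W(N)$. The first half of the theorem then comes down to Cramer's
rule, and the second to the Smith normal form. Logarithms need no separate
treatment. We also find that the tau-function of a monomial Darboux
transformation \emph{generates} a Bessel module, and we recover the explicit
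Theorems 2.6 and 2.9 of \cite{BHY}. (We use the numbering of the arXiv version.)

Several ingredients come from earlier work. Darboux transformations are
expressed by contraction operators in \cite{BHY2}, following Wilson's method of
conditions \cite{W}. The algebra generated by $x\partial_x$, $x^N$, $L_\beta$ and
its transfer to the spectral variable appear in \cite[Example 1.3]{BHY4}. Kac
and Schwarz \cite{KS} derived constraints on a tau-function from operators
preserving its plane. Matrices over truncated polynomial rings entered the
theory of $\W$ in the work of Kac and Radul \cite{KR}. Apart from the basic
formalism of the infinite wedge space and standard algebra, everything we use
is proved below.

\section{Preliminaries}

This section fixes the notation and the definitions. Two standard lemmas are
proved in the Appendix.

\subsection{}
We begin with Sato's Grassmannian and the infinite wedge space (see
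\cite{KRa,SW}). As in \cite[Remark 1.2]{BHY}, all expansions are made at $x=1$.
So we put
\[
\cO=\C[[x-1]],\qquad \V=e^z\,\C((z^{-1})),\qquad v_k=e^zz^k .
\]
A \emph{plane of index $m$} is a subspace $W\subset\V$ with an \emph{admissible
basis} $w_k=v_k+\sum_{i<k}w_{ik}v_i$, $k\ge m$. The planes of index $0$ form
Sato's Grassmannian $Gr$.

Let $F_m$ be the space of formal sums of monomials
$v_{i_m}\wedge v_{i_{m+1}}\wedge\cdots$, where $i_m<i_{m+1}<\cdots$ and $i_k=k$
for large $k$. A plane of index $m$ gives a vector
$|W\rangle=w_m\wedge w_{m+1}\wedge\cdots\in F_m$. The boson-fermion
correspondence identifies $F_0$ with $\C[[t_1-1,t_2,\ldots]]$, and $|W\rangle$
with the \emph{tau-function} $\tau_W$ of $W\in Gr$. We shall simply write
$\tau_W=|W\rangle$.

By a \emph{functional} we mean a linear form on $\V$ which vanishes on
$v_k\C[[z^{-1}]]$ for some $k$. On $F=\bigoplus_mF_m$ we have the operators
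$\eps(v)$ of wedging with $v\in\V$ and $\iota(\xi)$ of contraction with a
functional $\xi$.

\begin{lemma}\label{l:plucker}
Let $W$ be a plane of index $m$.

{\rm(i)} We have $\eps(v)|W\rangle=0$ iff $v\in W$. A vector of $F_m$ killed by
all $\eps(v)$, $v\in W$, is a multiple of $|W\rangle$.

{\rm(ii)} We have $\iota(\xi)|W\rangle=0$ iff $\xi(W)=0$. The common kernel of
these functionals is $W$.
\end{lemma}

The \emph{wave function} of $W\in Gr$ is the series
$\Psi_W(x,z)=e^{xz}\bigl(1+\sum_{k>0}a_k(x)z^{-k}\bigr)$, $a_k\in\cO$, whose
derivatives $\partial_x^k\Psi_W|_{x=1}$ form an admissible basis of $W$.

\begin{lemma}\label{l:wave}
Let $V,W\in Gr$ and $n\ge0$. Then $z^nW\subset V$ iff $z^n\Psi_W=P\Psi_V$ for a
differential operator $P(x,\partial_x)$. This operator is unique, monic of
order $n$, and has coefficients in $\cO$.
\end{lemma}

Kernels of differential operators are taken in $\cO$. Thus $\Ker P$ has
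dimension $n$, and the Wronskian of a basis does not vanish at $x=1$.

\subsection{}
Next we define the Bessel planes and their Darboux transformations. Throughout,
$\beta\in\C^N$ satisfies $\sum\beta_i=N(N-1)/2$. Put
\[
D_x=x\partial_x,\qquad P_\beta(s)=\prod_{i=1}^N(s-\beta_i),\qquad
L_\beta=x^{-N}P_\beta(D_x).
\]
The \emph{Bessel wave function} $\Psi_\beta$ is the unique wave function which
depends only on $xz$ and satisfies $L_\beta\Psi_\beta=z^N\Psi_\beta$. Its plane
and tau-function are denoted by $V_\beta$ and $\tau_\beta$. We have
\begin{equation}\label{e:bisp}
D_x\Psi_\beta=D_z\Psi_\beta,\qquad
L_\beta\Psi_\beta=z^N\Psi_\beta,\qquad
x^N\Psi_\beta=z^{-N}P_\beta(D_z)\Psi_\beta .
\end{equation}
In particular $D_z$ and $z^N$ preserve $V_\beta$.

\begin{definition}[{\cite[Definitions 1.3, 1.4]{BHY}}]\label{d:mon}
A plane $W\in Gr$ is a \emph{monomial Darboux transformation} of $V_\beta$,
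written $W\in\GrMB(\beta)$, if
\begin{equation}\label{e:PQ}
z^n\Psi_W=P\Psi_\beta,\qquad z^{dN-n}\Psi_\beta=Q\Psi_W
\end{equation}
for some integers $d\ge1$, $0\le n\le dN$ and differential operators $P,Q$ in
$x$, where
\begin{equation}\label{e:form}
P=x^{-n}\sum_{k=0}^np_k(x^N)D_x^k,\qquad p_k\ \text{rational},\quad p_n=1 .
\end{equation}
\end{definition}

The uniqueness in Lemma \ref{l:wave} gives $QP=L_\beta^d$. A product of
operators of the form \eqref{e:form} has the same form, so
$V_{\beta'}\in\GrMB(\beta)$ implies $\GrMB(\beta')\subset\GrMB(\beta)$.

The simplest examples come from the classical contiguity relations (cf.\
\cite[Sect.~3]{BHY1}). For $\bn\in\Z_{\ge0}^N$ with $n=\sum n_i$ put
\[
\beta[\bn]=(\beta_i+n_iN-n)_{1\le i\le N},\qquad
q_\bn(s)=\prod_{i=1}^N\prod_{k=0}^{n_i-1}(s-\beta_i-kN).
\]

\begin{lemma}\label{l:contig}
We have $\Psi_{\beta[\bn]}=(xz)^{-n}q_\bn(D_x)\Psi_\beta$ and
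$V_{\beta[\bn]}\in\GrMB(\beta)=\GrMB(\beta[\bn])$.
\end{lemma}

\begin{proof}
The series $\Psi=(xz)^{-n}q_\bn(D_x)\Psi_\beta$ is a wave function depending
only on $xz$. Since $P_{\beta[\bn]}(s-n)\,q_\bn(s)=q_\bn(s-N)P_\beta(s)$, we get
\[
P_{\beta[\bn]}(D_x)\Psi=(xz)^{-n}q_\bn(D_x-N)(xz)^N\Psi_\beta=(xz)^N\Psi .
\]
Hence $\Psi=\Psi_{\beta[\bn]}$. If $d>\max n_i$ and $m_i=d-n_i$, then
$\beta[\bn][\mathbf m]=\beta$. So the formula just proved supplies both
equations \eqref{e:PQ}, and each of $V_\beta$, $V_{\beta[\bn]}$ is a monomial
Darboux transformation of the other.
\end{proof}

\subsection{}
Finally we recall the modules. The algebra $\W$ is the central extension of the
Lie algebra spanned by the operators $z^kD_z^l$, $k\in\Z$, $l\ge0$. It acts on
$F$, preserving each $F_m$, with the central element acting as $1$. We write
$\hat A$ for the action of the element corresponding to an operator $A$. Up to
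an additive constant it is given by the normally ordered Leibniz rule (see
\cite{KRa,KR}, and \cite[Sect.~2]{BHY1} for the basis $v_k$). We need only that
$\hat 1$ is a scalar on $F_0$ and that
\begin{gather}
[\hat A,\eps(v)]=\eps(Av),\qquad [\hat A,\iota(\xi)]=-\iota(\xi\circ A),
\label{e:comm}\\
[\hat D_z,\hat A]=k\hat A\quad\text{for }A=z^kD_z^l .\label{e:grad}
\end{gather}
If $A$ preserves a plane $U$, then by \eqref{e:comm} all $\eps(u)$, $u\in U$,
kill $\hat A|U\rangle$. So Lemma \ref{l:plucker} gives the observation of
\cite{KS}:
\begin{equation}\label{e:KS}
AU\subset U\quad\Longrightarrow\quad\hat A|U\rangle\in\C|U\rangle .
\end{equation}

Let $\cD_N$ be the span of the operators $z^{kN}D_z^l$, and let $\W(N)$ be its
preimage in $\W$. The \emph{Bessel module} $\M_\beta\subset F_0$ is the
$\W(N)$-module generated by $\tau_\beta$. By \eqref{e:KS} the operators with
$k\ge0$ act on $\tau_\beta$ by scalars. Hence those with $k<0$ suffice to
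generate $\M_\beta$, which is how it is presented in \cite{BHY}.

\section{Bessel modules and kernels of Darboux transformations}

In this section we prove the following theorem. Without its last sentence it is
\cite[Theorem 2.1]{BHY}.

\begin{theorem}\label{t:main}
Let $W\in Gr$.

{\rm(i)} If $\tau_W\in\M_\beta$, then $W\in\GrMB(\beta)$.

{\rm(ii)} If $W\in\GrMB(\beta)$, then there is $\beta'\in\C^N$ with
$V_{\beta'}\in\GrMB(\beta)$ and $\tau_W\in\M_{\beta'}$. One can choose $\beta'$
so that $\tau_W$ generates $\M_{\beta'}$.
\end{theorem}

\subsection{}
Both parts rest on the next proposition. Let $\cB_\beta$ be the associative
algebra of operators on $\cO$ generated by $1$, $D_x$, $x^N$ and $L_\beta$. For
$B\in\cB_\beta$ define $r(B)$ on $\Lambda^n\cO$ (exterior power over $\C$) by
\[
r(B)(f_1\wedge\cdots\wedge f_n)
=\sum_{a=1}^n f_1\wedge\cdots\wedge Bf_a\wedge\cdots\wedge f_n .
\]

\begin{proposition}\label{p:j}
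For each $n\ge0$ there is an injective linear map $j\colon\Lambda^n\cO\to F_0$
with the following properties.

{\rm(i)} If $W\in Gr$ and $z^n\Psi_W=P\Psi_\beta$, then
$j(\Lambda^n\Ker P)=\C\tau_W$.

{\rm(ii)} For each $B\in\cB_\beta$ there are $A\in\cD_N$ and $\lambda\in\C$ such
that $j\circ r(B)=(\lambda-\hat A)\circ j$. For $B=D_x$ one can take $A=D_z$.
\end{proposition}

\begin{proof}
Put $\Phi=z^{-n}\Psi_\beta$. The vectors $u_k=\partial_x^k\Phi|_{x=1}$, $k\ge0$,
form an admissible basis of the plane $U=z^{-n}V_\beta$ of index $-n$. For
$f\in\cO$ let $\xi_f$ be the functional which vanishes on
$v_{-n-1}\C[[z^{-1}]]$ and has $\xi_f(u_k)=f^{(k)}(1)$. In other words,
$\xi_f(\Phi)=f$. Define
\[
j(f_1\wedge\cdots\wedge f_n)=\iota(\xi_{f_1})\cdots\iota(\xi_{f_n})|U\rangle .
\]
Here the monomial obtained from $u_0\wedge u_1\wedge\cdots$ by omitting
$u_{k_1},\ldots,u_{k_n}$ has coefficient $\pm\det\bigl(f_a^{(k_b)}(1)\bigr)$.
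These minors separate the elements of $\Lambda^n\cO$, so $j$ is injective.

(i) Since $\Psi_W=P\Phi$, we have $W\subset U$ and
$|U\rangle=u_0\wedge\cdots\wedge u_{n-1}\wedge|W\rangle$. Also
$\xi_f(\Psi_W)=Pf$, so $\xi_f$ vanishes on $W$ for $f\in\Ker P$. For a basis
$f_1,\ldots,f_n$ of $\Ker P$ it follows that
$j(f_1\wedge\cdots\wedge f_n)$ is $\pm\tau_W$ times the Wronskian at $x=1$,
which is non-zero.

(ii) By \eqref{e:bisp}, and because conjugation by $z^n$ preserves $\cD_N$,
there is $A\in\cD_N$ with $B\Phi=A\Phi$. Then $AU\subset U$, so
$\hat A|U\rangle=\lambda|U\rangle$ by \eqref{e:KS}. Moreover
$\xi_f(A\Phi)=Bf$, so $\xi_f\circ A$ and $\xi_{Bf}$ agree on $U$. The result of
contracting $|U\rangle$ with several functionals depends only on their
restrictions to $U$. Therefore \eqref{e:comm} gives
$\hat A\circ j=\lambda j-j\circ r(B)$. For $B=D_x$ we have $A=D_z+n$, and the
scalar $n\hat1$ can be absorbed in $\lambda$.
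\end{proof}

\begin{corollary}\label{c:move}
Let $W,W'\in Gr$ satisfy $z^n\Psi_W=P\Psi_\beta$ and
$z^n\Psi_{W'}=P'\Psi_\beta$. If $B(\Ker P)=\Ker P'$ for some $B\in\cB_\beta$,
then $\tau_{W'}$ lies in the $\W(N)$-module generated by $\tau_W$.
\end{corollary}

\begin{proof}
Let $B_a$ denote $B$ acting on the $a$-th factor of $\cO^{\otimes n}$. By
Newton's identities, $B_1\cdots B_n$ is a polynomial in the power sums
$\sum_aB_a^k$. Hence the operator $\Lambda^nB$ is a polynomial in
$r(B),\ldots,r(B^n)$. It maps $\Lambda^n\Ker P$ onto $\Lambda^n\Ker P'$, and
Proposition \ref{p:j} applies.
\end{proof}

A similar expansion, for semi-infinite wedges, occurs in
\cite[Subsect.~2.2]{BHY}.

\subsection{}
We now give the \emph{proof of Theorem \ref{t:main}}\,(i). Let
$\tau_W\in\M_\beta$. We first find the operators $P$ and $Q$.

Put $V^m=z^{mN}V_\beta$ for $m\in\Z$. These planes decrease as $m$ grows, and
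$A=z^{kN}D_z^l$ maps $V^m$ into $V^{m+k}$. Call $\varphi\in F_0$
\emph{$m$-bounded} if it is killed by $\eps(v)$ for all $v\in V^m$ and by
$\iota(\xi)$ for all $\xi$ vanishing on $V^{-m}$. The vector $\tau_\beta$ is
$0$-bounded. By \eqref{e:comm}, if $\varphi$ is $m$-bounded then $\hat A\varphi$
is $(m+|k|)$-bounded. So $\tau_W$ is $m$-bounded for some $m\ge1$, and Lemma
\ref{l:plucker} gives
\[
z^nV_\beta\subset W\subset z^{-n}V_\beta,\qquad n=mN .
\]
By Lemma \ref{l:wave} the equations \eqref{e:PQ} hold with $d=2m$.

It remains to show that $P$ has the form \eqref{e:form}. Write
$\tau_W=j(\omega)$ with $\omega\in\Lambda^n\Ker P$. By \eqref{e:grad} and
\eqref{e:KS}, $\M_\beta$ is spanned by eigenvectors of $\hat D_z$ whose
eigenvalues are congruent modulo $N\Z$. Since $j$ is injective, Proposition
\ref{p:j}\,(ii) shows that
\[
\chi\bigl(r(D_x)\bigr)\,\omega=0
\]
for a non-zero polynomial $\chi$ whose roots are simple and lie in one coset
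$\mu+N\Z$. For $0\le k\le n$ define a linear map
$\Delta_k\colon\Lambda^n\cO\to\cO$ by
\[
\Delta_k(f_1\wedge\cdots\wedge f_n)
=\det\bigl(D_x^lf_a\bigr)_{0\le l\le n,\ l\ne k;\ 1\le a\le n}.
\]
The Leibniz rule says that $\Delta_k\circ r(D_x)=D_x\circ\Delta_k$. Hence
$\chi(D_x)\Delta_k(\omega)=0$, and so
$\Delta_k(\omega)\in x^\mu\C[x^N,x^{-N}]$. By Cramer's rule
\[
x^nP=\sum_{k=0}^n(-1)^{n-k}\frac{\Delta_k(\omega)}{\Delta_n(\omega)}\,D_x^k ,
\]
and these coefficients are rational functions of $x^N$. \qed

\subsection{}
We turn to the \emph{proof of Theorem \ref{t:main}}\,(ii). Call $\beta$
\emph{reduced} if any two of its entries which are congruent modulo $N\Z$ are
equal. If we choose $\bn$ so that $\beta_i+n_iN$ is the entry with largest real
part in the class of $\beta_i$, then $\beta[\bn]$ is reduced. By Lemma
\ref{l:contig} we may therefore assume that $\beta$ is reduced.

Let $P$, $n$, $d$ be as in Definition \ref{d:mon}, and put $K=\Ker P$. We have
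\[
QP=L_\beta^d=x^{-dN}\prod_{k=0}^{d-1}P_\beta(D_x-kN),
\]
and the polynomials $P_\beta(s-kN)$, $k\in\Z$, are pairwise coprime. Hence
\[
K\subset E:=\Ker L_\beta^d=\bigoplus_{k=0}^{d-1}x^{kN}E_0,
\qquad E_0=\Ker P_\beta(D_x).
\]
On $E_0$ the operator $D_x$ has one Jordan block for each distinct root of
$P_\beta$. So we can identify $E_0$ with the ring $R=\C[s]/(P_\beta)$, with $D_x$
acting as $s$. Identifying $x^{kN}f$ with $f$ in each summand, we get $E=R^d$.

\begin{lemma}\label{l:R}
{\rm(i)} $K$ is an $R$-submodule of $E$.

{\rm(ii)} Every $R$-linear endomorphism of $E$ is the restriction of an element
of $\cB_\beta$.
\end{lemma}

\begin{proof}
(i) The elements of $E$ are entire functions of $y=\ln x$. By \eqref{e:form} the
shift $y\mapsto y+2\pi i/N$ commutes with $x^nP$, so it preserves $K$. It fixes
$x^N$ and acts on $E_0$ as $\exp(2\pi iD_x/N)$. Thus it acts on $E$ as
multiplication by $e^{2\pi is/N}\in R$. This element generates the algebra $R$,
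because the function $e^{2\pi is/N}$ separates the distinct roots of $P_\beta$
and its derivative does not vanish.

(ii) Let $a\in R$. By the Chinese remainder theorem some polynomial $p(D_x)$
acts as $a$ on the $k$-th summand of $E$ and as $0$ on the others. The operator
$x^N$ maps each summand identically onto the next one. For $k\ge1$ the operator
$L_\beta$ maps the $k$-th summand to the previous one as multiplication by
$P_\beta(s+kN)$, a unit of $R$. So the operators $x^{lN}p(D_x)$ and
$L_\beta^l\,p(D_x)$ give all matrices over $R$ with a single non-zero entry.
\end{proof}

The preimage of $K$ in $\C[s]^d$ is a submodule containing $P_\beta\C[s]^d$. By
the Smith normal form, some $g\in GL_d(\C[s])$ carries it to
$\bigoplus_ke_k\C[s]$, with monic $e_0\mid e_1\mid\cdots\mid e_{d-1}\mid P_\beta$.
The ideal $e_kR$ is the annihilator in $R$ of $h_k=P_\beta/e_k$. Therefore
\begin{equation}\label{e:smith}
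gK=\bigoplus_{k=0}^{d-1}x^{kN}\Ker h_k(D_x)=\Ker\prod_{k=0}^{d-1}h_k(D_x-kN).
\end{equation}
Since $h_{d-1}\mid\cdots\mid h_0\mid P_\beta$, we can write
$h_k(s)=\prod_{i\in I_k}(s-\beta_i)$ with $I_0\supset\cdots\supset I_{d-1}$. Let
$n_i$ be the number of sets $I_k$ containing $i$. Then \eqref{e:smith} reads
$gK=\Ker q_\bn(D_x)$, and $\sum n_i=\dim K=n$.

Put $\beta'=\beta[\bn]$ and $P'=x^{-n}q_\bn(D_x)$. By Lemma \ref{l:contig},
$V_{\beta'}\in\GrMB(\beta)$ and $z^n\Psi_{\beta'}=P'\Psi_\beta$. By Lemma
\ref{l:R}, both $g\colon\Ker P\to\Ker P'$ and its inverse are induced by
elements of $\cB_\beta$. Corollary \ref{c:move} now shows that $\tau_W$ and
$\tau_{\beta'}$ generate the same module, namely $\M_{\beta'}$. \qed

\subsection{}
We end by recovering the explicit values of $\beta'$ found in \cite{BHY}, and by
giving an example.

\begin{remark}
Let $\beta$ be reduced, and let $\nu$ occur $M$ times among its entries. By
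\eqref{e:smith} the corresponding $M$ entries of $\bn$ are, for
$l=0,\ldots,M-1$, the numbers of Jordan blocks of $s$ on $K$ with eigenvalue
$\nu$ and size greater than $l$. The nilpotent part of $s$ is the formal
derivative in $\ln x$, and its Jordan chains are the groups of basis elements
used in \cite[Subsect.~2.3]{BHY}. So our $\beta'$ is the vector given in
\cite[Theorem 2.9]{BHY}.
\end{remark}

\begin{remark}
In \cite[Theorem 2.6]{BHY}, $\beta$ need not be reduced, but
$\Ker P=\bigoplus_iK_i$, where $K_i\subset x^{\beta_i}\C[x^N]$ has dimension
$n_i$ and the $\beta_i$ with $n_i>0$ are pairwise incongruent modulo $N\Z$.
Gaussian elimination gives a basis of $K_i$ of the form
$b_{ik}(x^N)x^{\beta_i+kN}$, $0\le k<n_i$, with polynomials $b_{ik}$. The roots
of $q_\bn$ are simple. Let $p_{ik}$ be a polynomial equal to $1$ at $\beta_i+kN$
and to $0$ at the other roots. Then $\sum b_{ik}(x^N)p_{ik}(D_x)\in\cB_\beta$
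maps $\Ker q_\bn(D_x)$ onto $\Ker P$. Corollary \ref{c:move} gives
$\tau_W\in\M_{\beta[\bn]}$, which is the assertion of that theorem.
\end{remark}

\begin{example}
Let $N=2$, $\beta=(\frac12,\frac12)$, and let $\Ker P$ be spanned by
\[
f_1=x^{1/2}(1+ax^2),\qquad f_2=f_1\ln x+bx^{5/2},\qquad (1+a)^2+2b\ne0 .
\]
The inequality says that the Wronskian does not vanish at $x=1$. There is one
Jordan block, of size $2$, so $\bn=(1,1)$ and $\beta'=\beta$. The operator
$B=1+ax^2+bx^2(D_x-\frac12)$ sends $x^{1/2}$ and $x^{1/2}\ln x$ to $f_1$ and
$f_2$. Let $X_1,X_2\in\W(2)$ correspond to $r(B)$ and $r(B^2)$ by Proposition
\ref{p:j}\,(ii). Then $\tau_W$ is proportional to $(X_1^2-X_2)\tau_\beta$.
\end{example}

\section*{Appendix}

Here we prove the two standard lemmas of Subsect.~1.1.

\begin{proof}[Proof of Lemma \ref{l:plucker}]
Extend an admissible basis of $W$ by $w_k=v_k$ for $k<m$. Each $v\in\V$ is
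uniquely a series $\sum_{k\le k_0}c_k(v)w_k$. The $c_k$ are functionals, and $W$
is the common kernel of those with $k<m$.

A wedge monomial in the $w_k$ equals the same monomial in the $v_k$ plus
monomials obtained from it by lowering indices. Any given monomial arises in
this way from only finitely many others. So each element of $F$ has a unique
formal expansion in the monomials in the $w_k$, and $\eps$, $\iota$ act on it
term by term. In this basis the coefficients of $\eps(v)|W\rangle$ are the
$c_k(v)$ with $k<m$, and those of $\iota(\xi)|W\rangle$ are the $\pm\xi(w_k)$
with $k\ge m$. This proves both equivalences.

Finally, if $\eps(w_k)\varphi=0$, then every monomial of $\varphi$ contains
$w_k$. The only monomial in $F_m$ containing all $w_k$, $k\ge m$, is
$|W\rangle$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:wave}]
We have $\partial_x^k\Psi_V=e^{xz}(z^k+\cdots)$, with coefficients in $\cO$.
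Comparing the non-negative powers of $z$, we find exactly one operator $P$ for
which
\[
z^n\Psi_W-P\Psi_V=e^{xz}\,O(z^{-1}).
\]
It is monic of order $n$, with coefficients in $\cO$. If this difference
vanishes, its Taylor expansion at $x=1$ shows that $z^nW\subset V$. Conversely,
let $z^nW\subset V$. Then all Taylor coefficients of the difference lie in $V$.
The first non-zero one would have the form $e^zO(z^{-1})$, and $V$ contains no
such vector. So the difference vanishes.
\end{proof}

\end{document}
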